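\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathsf{ind}^{\mathsf b}_{p_0}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\step}[1]{\smallskip\noindent{\slshape\sffamily #1}}

\title[Positivity of boundary intersections]
{A Short Proof of the Positivity of Boundary Intersections of Complex Curves}
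\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ivashkovych's theorem on the boundary intersection
index of two $J$-complex half-disks attached to a totally real surface in an
almost complex four-manifold. One explicit chart shows that the index is the
order of contact of the two edges, and one contraction splits the intersection
into that many transverse boundary points. The proof covers every pair of
half-disks except those whose edges are tangent with opposite directions. For
such pairs the theorem as originally stated is false. We show by examples that
three of its four assertions fail for them, and we prove the fourth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{Boundary intersection index}

Throughout, $X$ is a real four-manifold with an almost complex structure $J$ of
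class $\calc^{1,\alpha}$, $0<\alpha<1$, and $W\ni p_0$ is a $J$-totally real
surface of class $\calc^{2,\alpha}$. We write $\zeta=\xi+i\eta$,
$\Delta_r=\{|\zeta|<r\}$, $\Delta_r^+=\Delta_r\cap\{\eta\ge0\}$, and call
$\partial_0\Delta^+_r=(-r,r)$ the edge. The subscript is omitted when $r=1$.
A \emph{half-disk} is a continuous map
$u:(\Delta_r^+,\partial_0\Delta_r^+)\to(X,W)$ which is $J$-holomorphic in the
interior. Half-disks are of class $\calc^{2,\alpha}$ up to the edge, and every
continuous $L^{1,2}$-solution of this boundary value problem is a half-disk, see
\cite[Theorem 2]{ISu}.

Let $u_1,u_2$ be half-disks with $u_k(0)=p_0$ which vanish to order one at zero.
This means that the vectors $\mathrm v_k=\partial_\xi u_k(0)\in T_{p_0}W$ are
non-zero. Denote by $C_k$ the germ of the image of $u_k$. Its tangent plane is
spanned by $\mathrm v_k$ and $J\mathrm v_k$. Hence half-disks are transverse at
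a common boundary point exactly when their edges are transverse in $W$. There
are three possible positions, the last two named as in \cite{Iv}:
\begin{itemize}
\item $C_1$ and $C_2$ are \emph{transverse}: $\mathrm v_1,\mathrm v_2$ are
linearly independent;
\item they \emph{touch}: $\mathrm v_2=\lambda\mathrm v_1$ with $\lambda>0$;
\item they \emph{meet}: $\mathrm v_2=\lambda\mathrm v_1$ with $\lambda<0$.
\end{itemize}
The half-disks are \emph{reparametrizations of each other on the boundary} if
$u_2(\xi)=u_1(\psi(\xi))$ for small real $\xi$, where $\psi$ is a germ of a
biholomorphism of $(\cc,0)$ with real coefficients. (The normalization
$\psi'(0)=\pm1$ of \cite{Iv} presupposes that the parameters have been scaled
to make $|\lambda|=1$.)

A \emph{rectification} is a $\calc^{2,\alpha}$-chart
$(X,W,p_0)\to(\cc^2,\rr^2,0)$ in which $J=i$ at the points of $\rr^2$. In such
a chart a half-disk $u$ extends to the whole disk by
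$\tilde u(\bar\zeta)=\overline{u(\zeta)}$.

\begin{defi}[\cite{Iv}]
The \emph{boundary intersection index} $\ind(u_1,u_2)$ is the intersection index
of $\tilde u_1$ and $\tilde u_2$ at zero, that is, the local degree at $(0,0)$ of
\[
D(\zeta_1,\zeta_2)=\tilde u_2(\zeta_2)-\tilde u_1(\zeta_1).
\]
It is defined when this zero of $D$ is isolated.
\end{defi}

\begin{thm}\label{main}
Let $u_1,u_2$ be half-disks through $p_0$ which vanish to order one at zero and
are not reparametrizations of each other on the boundary. Suppose that they are
transverse or touch. Then $\ind(u_1,u_2)$ is defined and is the same for all
rectifications. It is the integer $\nu$ determined by
$\dist(u_2(\xi),C_1)\asymp|\xi|^\nu$ as $\xi\to0$. Moreover:

\smallskip
{\rm i)} $\ind(u_1,u_2)\ge1$;

\smallskip
{\rm ii)} $\ind(u_1,u_2)=1$ precisely when $C_1$ and $C_2$ are transverse;

\smallskip
{\rm iii)} for every small $r$ there are half-disks
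$u_k^{prt}:(\Delta_r^+,\partial_0\Delta_r^+,0)\to(X,W,p_0)$, arbitrarily
$\calc^1$-close to $u_k$, all of whose intersections lie on $W$ and are
transverse;

\smallskip
{\rm iv)} any half-disks $u_k^{prt}$ with these intersection properties, and
sufficiently $\calc^0$-close to $u_k$ on $\Delta_r^+$, satisfy
\[
\ind(u_1,u_2)=\#\bigl\{u_1^{prt}(\partial_0\Delta_r^+)\cap
u_2^{prt}(\partial_0\Delta_r^+)\bigr\}.
\]
\end{thm}

\begin{rema}
{\bf a)} Items (i)--(iv) are those of Theorem 1 in \cite{Iv}. The proof there
rests on a comparison lemma for parametrized curves, adapted from \cite{IS}, and
on an induction which lowers the order of contact by one at each step.

\smallskip\noindent{\bf b)} For smooth structures, boundary intersections were
studied earlier by Ye \cite{Ye}. Geiges and Zehmisch \cite[Section 9]{GZ} proved
their positivity for disks attached to a $J$-convex boundary. Coordinates which
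flatten one half-disk appear in Abbas \cite[Lemma 3.1]{Ab}, and touching is
distinguished from meeting in \cite{Ab} and \cite[Section 4]{Ze}. The idea behind
our proof of (i) and (ii) is the familiar one: flatten one curve and apply
Carleman's similarity principle to the other, compare \cite[Chapter 2]{MS}. Our
chart is a single formula, needs no extra smoothness, and reduces the analysis
to the scalar similarity principle in a full disk.

\smallskip\noindent{\bf c)} The only proof of (iii) known to us is the one in
\cite{Iv}. Like \cite{IS,Iv}, we construct perturbations by a fixed point scheme
going back to \cite{NW}. Those papers add to a curve a multiple of a power of
$\zeta$. We use a multiple of a polynomial with real roots instead. This places
all the intersection points at once, and a count of zeros then shows that they
are transverse and that there are no others.
\end{rema}

\subsection{Meeting half-disks}

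In \cite{Iv} items (i)--(iv) are asserted for meeting half-disks too. We do not
prove that statement, because it is false. The next theorem settles each of the
four items in this remaining position.

\begin{thm}\label{meet}
For meeting half-disks item {\rm (iii)} of Theorem \ref{main} always holds,
whereas {\rm (i)}, {\rm (ii)} and {\rm (iv)} fail in general. More precisely:

\smallskip
{\rm a)} the half-disks $u_1(\zeta)=(\zeta,0)$ and
$u_2(\zeta)=(-\zeta,-\zeta^3)$ in $(\cc^2,\rr^2)$ violate {\rm (iv)}, whatever
value is assigned to their index;

\smallskip
{\rm b)} the same half-disks have index $3$, $1$ or $-1$, depending on the
rectification;

\smallskip
{\rm c)} for a suitable smooth totally real $W\subset\cc^2$ there are meeting
holomorphic half-disks, not reparametrizations of each other on the boundary,
whose index is undefined for every rectification.
\end{thm}

\subsection{The structure of the paper}

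The argument has the following parts.

\step{1.} Section \ref{REFL} collects the standard tools: the Cauchy--Green
operator and the interior elliptic estimates. No result of \cite{Iv} is used.

\step{2.} Section \ref{COMP} introduces the chart and finds the integer $\nu$.

\step{3.} Section \ref{PERT} constructs the perturbations and proves Theorem
\ref{main}.

\step{4.} Section \ref{MEET} proves Theorem \ref{meet}. It is not needed for
Theorem \ref{main}.

\section{Extension by Reflection and the Cauchy--Green Operator}\label{REFL}

\subsection{Rectification and reflection}

Rectifications exist by the usual trace formula. In coordinates with $W=\rr^2$,
take a mollifier $\chi$ on $\rr^2$ and invert the map
\[
x+iy\mapsto x+\sum_{j=1}^2y_j\int J(x+y_js)e_j\,\chi(s)\,ds .
\]
Integration by parts shows that its first derivatives are of class
$\calc^{1,\alpha}$. Along $\rr^2$ its differential sends $e_j,ie_j$ to
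$e_j,Je_j$.

From now on an arbitrary rectification is fixed. Points of $\cc^2$ are written
$(z,w)$, the first coordinate of $u$ is $u^1$, and the equation of a half-disk is
$u_\xi+J(u)u_\eta=0$. A real linear change of coordinates is complex linear and
commutes with conjugation, so it does not affect the index.

Call a function on $\Delta_r$ \emph{symmetric} if
$f(\bar\zeta)=\overline{f(\zeta)}$, and write $\tilde f$ for the symmetric
extension of a function given on $\Delta_r^+$. On the edge of a half-disk, $u_\xi$
is real and $u_\eta=iu_\xi$. Therefore $\tilde u$ is of class $\calc^{1,1}$ and its
differential is complex linear at real points. We note two consequences.

\begin{itemize}
\item[(R1)] A transverse intersection of two edges gives a zero of $D$ of degree
$+1$.
\item[(R2)] If the first coordinate of $u_\xi(0)$ is positive, then
$\partial_\eta\im\tilde u^1>0$ near zero, and so $\im\tilde u^1$ has the sign of
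$\eta$. This persists under $\calc^1$-small perturbations among half-disks. If
that coordinate is negative, the signs are reversed.
\end{itemize}

To a half-disk $u_0$ with $u_0(0)=0$ we attach the $\calc^1$-frame
\begin{equation}\label{frame}
E(\zeta)h=\re h+J(u_0(\zeta))\im h,\qquad h\in\cc^2 .
\end{equation}
It satisfies $Ei=J(u_0)E$, equals $\id$ on the edge, and is invertible near zero.

\begin{lem}\label{conv}
If half-disks $u_n$ converge uniformly on $\Delta_r^+$ to a half-disk $u$, then
they converge in $\calc^1$ on each smaller half-disk.
\end{lem}

\begin{proof}
We use the interior estimates for elliptic systems \cite[Chapter 6]{Mo} in the
following form. Let $U\in\calc^{1,1}$ solve $U_\xi+AU_\eta=0$, where $A^2=-\id$.
On a compact subset one has $\norm{U}_{L^{1,4}}\le C\sup|U|$, with $C$ controlled
by the size and the modulus of continuity of $A$. One also has
$\norm{U}_{\calc^{1,1/2}}\le C\sup|U|$, with $C$ controlled by
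$\norm{A}_{\calc^{1/2}}$.

As in \cite[Section 3]{ISu}, $\tilde u_n$ solves such a system. Here $A_n=J(u_n)$
on $\Delta_r^+$ and $A_n(\bar\zeta)h=-\overline{A_n(\zeta)\bar h}$; both formulas
give $i$ on the edge. The $A_n$ converge uniformly, so the first estimate bounds
$\tilde u_n$ in $L^{1,4}_{loc}\subset\calc^{1/2}_{loc}$. Then $A_n$ is bounded in
$\calc^{1/2}_{loc}$, and the second estimate bounds $\tilde u_n$ in
$\calc^{1,1/2}_{loc}$. The Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\subsection{Two $\dbar$-inequalities}

The Cauchy--Green operator
\[
Tq(\zeta)=\frac1\pi\int_{\Delta_r}\frac{q(\tau)}{\zeta-\tau}\,dA(\tau)
\]
is bounded from $L^4(\Delta_r)$ to
$L^{1,4}(\Delta_r)\subset\calc^0(\bar\Delta_r)$ and satisfies $\dbar Tq=q$, see
\cite[Chapter I]{Ve}. Both $T$ and $\dbar$ preserve symmetry. Part (a) below is
the classical similarity principle.

\begin{lem}\label{dbar}
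Let $f$ be a Lipschitz function on $\Delta_r$.

{\rm a)} If $f$ is scalar and $|\dbar f|\le C|f|$ a.e., then $f=Fe^s$ with $F$
holomorphic and $s$ continuous.

{\rm b)} If $f$ is symmetric and $|\dbar f|\le C|\zeta|^\nu$ a.e., then
$f=\psi+\zeta^\nu V$ with $\psi$ holomorphic, $V\in L^{1,4}$, and both symmetric.
\end{lem}

\begin{proof}
In (a) take $s=T(\dbar f/f)$, the quotient being $0$ where $f=0$. In (b) take
$V=T(\zeta^{-\nu}\dbar f)$. Then $\dbar$ annihilates $fe^{-s}$, respectively
$f-\zeta^\nu V$.
\end{proof}

\section{Comparison of Half-Disks}\label{COMP}

Let $u_1,u_2$ be as in Theorem \ref{main}. Since they do not meet, a real linear
change of coordinates gives
\[
\mathrm v_1=e_1,\qquad \mathrm v_2=(\lambda,\kappa),\qquad\lambda>0 .
\]
The half-disks are transverse if and only if $\kappa\ne0$.

\subsection{A chart along the first half-disk}

Let $E$ be the frame \eqref{frame} of $u_1$. Put
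\[
\Phi(z,w)=u_1(z)+E(z)(0,w)\quad\text{for }\im z\ge0,\qquad
\Phi(\bar z,\bar w)=\overline{\Phi(z,w)} .
\]
For real $z$ both rules give $u_1(z)+(0,w)$. The map $\Phi$ is $\calc^1$ on each
of the two closed half-spaces, and $d\Phi(0)=\id$. Fix a ball $B$ about zero on
which $\Phi-\id$ has Lipschitz constant at most $1/2$. Then $\Phi$ maps $B$
bi-Lipschitzly onto a neighbourhood of zero. It commutes with conjugation,
preserves the sign of $\im z$, and satisfies $\Phi(z,0)=\tilde u_1(z)$.

\begin{lem}\label{chart}
Let $u$ be a half-disk, $\calc^1$ on $\bar\Delta_r^+$, with values in
$\Phi(B)\cap\{\im z\ge0\}$. Then $(a,b)=\Phi^{-1}\circ\tilde u$ is symmetric and
Lipschitz, and
\begin{equation}\label{key}
|\dbar a|+|\dbar b|\le C|b|\qquad\text{a.e. on }\Delta_r .
\end{equation}
In particular $b=Fe^s$ with $F$ holomorphic and $s$ continuous.
\end{lem}

\begin{proof}
Let $\hat J=(d\Phi)^{-1}J(\Phi)\,d\Phi$ on $B\cap\{\im z\ge0\}$. The differential
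\[
d\Phi(z,0)(z',w')=du_1(z)z'+E(z)(0,w')
\]
intertwines $i$ with $J(u_1(z))$, so $\hat J(z,0)=i$. As $\Phi$ is affine in $w$,
both $d\Phi$ and $J(\Phi)$ differ by $O(|w|)$ from their values at $(z,0)$. Hence
$|\hat J(z,w)-i|\le C|w|$. On $\Delta_r^+$ the map $v=(a,b)$ is
$\hat J$-holomorphic, that is,
\[
2\dbar v=(i-\hat J(v))\,v_\eta .
\]
This gives \eqref{key} on $\Delta_r^+$, and by symmetry on $\Delta_r$. The last
claim is Lemma \ref{dbar}(a).
\end{proof}

\subsection{The order of contact}

By (R2), Lemma \ref{chart} applies to $u_2$ on a small half-disk. From now on
$(a,b)=\Phi^{-1}\circ\tilde u_2$.

\begin{lem}\label{comp}
Near zero $b=\zeta^\nu e^s$ with $\nu\ge1$ an integer and $s$ continuous. One has
$\nu=1$ if and only if $\kappa\neq0$. If $\nu\ge2$, there is a symmetric
holomorphic function $\psi(\zeta)=\lambda\zeta+O(\zeta^2)$ such that
\begin{equation}\label{contact}
u_2-u_1\circ\psi=O(|\zeta|^\nu).
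\end{equation}
\end{lem}

\begin{proof}
Since $d\Phi(0)=\id$, we have $(a,b)=(\lambda,\kappa)\zeta+o(|\zeta|)$. If
$b\equiv0$, then $a$ is holomorphic by \eqref{key} and $u_2=u_1\circ a$, which is
excluded. So $F$ has a zero of finite order $\nu$ at the origin. Absorbing
$F/\zeta^\nu$ into $e^s$ gives the first two claims.

Now $|\dbar a|\le C|\zeta|^\nu$, so Lemma \ref{dbar}(b) yields
$a=\psi+O(|\zeta|^\nu)$. For $\nu\ge2$ this forces $\psi(0)=0$ and
$\psi'(0)=\lambda>0$, so $u_1\circ\psi$ is a half-disk. Finally
$u_2-u_1\circ\psi=\Phi(a,b)-\Phi(\psi,0)=O(|\zeta|^\nu)$.
\end{proof}

\section{Perturbations and Proof of the Positivity Theorem}\label{PERT}

\subsection{Perturbations with prescribed zeros}

Let $\calb$ be the real Banach space of symmetric maps
$V\in L^{1,4}(\Delta,\cc^2)$, with the norm $\norm V=\sup|V|+\norm{dV}_{L^4}$. Let
$\calp$ be the set of monic polynomials of degree $\nu$ with all roots in
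$[-1,1]$. By the \emph{$\delta$-dilation} we mean the replacement of $J(p)$ by
$J(\delta p)$ and of every half-disk $u(\zeta)$ by $u(\delta\zeta)/\delta$.

\begin{lem}\label{pert}
Let $u_0$ be a half-disk with $u_0(0)=0$ and frame $E$, and let $\nu\ge1$. After a
$\delta$-dilation with $\delta$ small, one can assign to every $P\in\calp$ and
every holomorphic $G\in\calb$ with $\norm G\le1$ an element $V_{P,G}\in\calb$ so
that
\[
u_{P,G}=u_0+E\,(P\,V_{P,G})
\]
is a half-disk on $\Delta^+$, and the following holds.

{\rm a)} $V_{P,G}$ is continuous in $P$, $V_{P,0}=0$, and
\[
\norm{V_{P,G}-V_{P,G'}-(G-G')}\le\tfrac14\norm{G-G'} .
\]

{\rm b)} If $\nu\ge2$ and $u$ is a given half-disk with $u-u_0=O(|\zeta|^\nu)$,
then for $\delta$ small $u=u_{\zeta^\nu,G}$ for some $G$.
\end{lem}

\begin{proof}
\step{Step 1. The equation.} Since $Ei=J(u_0)E$, the map $u_0+Eh$ is
$J$-holomorphic if and only if $\dbar h=N(h)$, where
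\[
N(h)=-\tfrac12E^{-1}\Bigl[\bigl(E_\xi+J(u_0)E_\eta\bigr)h+
\bigl(J(u_0+Eh)-J(u_0)\bigr)(u_0+Eh)_\eta\Bigr].
\]
After the dilation $du_0$ is bounded, while $E-\id$, $dE$ and the Lipschitz
constant of $J$ on any fixed ball are $O(\delta)$. Hence $N(0)=0$ and, for
$|h|,|h'|\le2^{\nu+1}$,
\begin{equation}\label{N}
|N(h)-N(h')|\le C\delta\bigl[(1+|dh|)\,|h-h'|+|h'|\,|dh-dh'|\bigr].
\end{equation}

\step{Step 2. The contraction.} For $P\in\calp$ and $\norm V\le2$ let $Q_P(V)$ be
the symmetric extension of $N(PV)/P$. Put $h=PV$ and $h'=PV'$ in \eqref{N}. Each
term on the right then contains the factor $|P|$, and so
\begin{equation}\label{Q}
|Q_P(V)-Q_P(V')|\le C\delta\bigl[(1+|dV|)\,|V-V'|+|dV-dV'|\bigr]
\end{equation}
with $C$ independent of $P$ and $\delta$. For small $\delta$ it follows that
\[
\norm{TQ_P(V)-TQ_P(V')}\le\tfrac15\norm{V-V'},\qquad Q_P(0)=0 .
\]
Thus $V\mapsto G+TQ_P(V)$ is a contraction of the ball $\norm V\le2$ of $\calb$.
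Let $V_{P,G}$ be its fixed point. Then $h=PV_{P,G}$ solves $\dbar h=N(h)$ and is
real on the edge, where $E=\id$. So $u_{P,G}$ is a half-disk.

The contraction constant $1/5$ gives
$\norm{V_{P,G}-V_{P,G'}}\le\frac54\norm{G-G'}$, and hence the inequality in (a).
It also gives
\[
\tfrac45\norm{V_{P',G}-V_{P,G}}\le\norm{T(Q_{P'}-Q_P)(V_{P,G})} .
\]
As $P'\to P$, we have $Q_{P'}(V)\to Q_P(V)$ almost everywhere, with the majorant
$C(1+|dV|)\in L^4$ supplied by \eqref{Q}. By dominated convergence the right side
tends to zero. This proves (a).

\step{Step 3. Proof of (b).} Before the dilation, let $h=E^{-1}(u-u_0)$. Then $h$
is Lipschitz and real on the edge, and $|\dbar h|=|N(h)|\le C|h|\le C'|\zeta|^\nu$.
Apply Lemma \ref{dbar}(b) to $\tilde h$. The holomorphic term it produces is
$O(|\zeta|^\nu)$, so $V=\tilde h/\zeta^\nu$ is in $L^{1,4}$ near zero. The
dilation turns $V$ into $\delta^{\nu-1}V(\delta\zeta)$, whose norm is at most
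$1/2$ for small $\delta$. Then $G=V-TQ_{\zeta^\nu}(V)$ is holomorphic,
$\norm G\le1$, and $V=V_{\zeta^\nu,G}$ by uniqueness of the fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We keep the notation of Section \ref{COMP}. Take $r$ so small that on
$\bar\Delta_{2r}$ the maps $\tilde u_k$ are embeddings into $\Phi(B)$, (R2) holds
for both, and $b=\zeta^\nu e^s$.

\step{Items (i) and (ii).} The maps $\Phi_t=(1-t)\Phi+t\,\id$, $0\le t\le1$, are
injective on $B$. Therefore
\[
D_t(\zeta_1,\zeta_2)=\Phi_t\bigl(a(\zeta_2),b(\zeta_2)\bigr)-\Phi_t(\zeta_1,0)
\]
vanishes in $\bar\Delta_r\times\bar\Delta_r$ only at the origin. We have $D_0=D$
and $D_1=\bigl(a(\zeta_2)-\zeta_1,\zeta_2^\nu e^{s(\zeta_2)}\bigr)$. Scaling $a$
and $s$ down to zero deforms $D_1$ to $(-\zeta_1,\zeta_2^\nu)$ without creating
zeros. Hence the index is defined and
\[
\ind(u_1,u_2)=\nu .
\]
Since $\Phi$ is bi-Lipschitz,
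$\dist(u_2(\xi),C_1)\asymp|b(\xi)|\asymp|\xi|^\nu$. So $\nu$ does not depend on
the rectification. Items (i) and (ii) now follow from Lemma \ref{comp}.

\step{Item (iii).} If $\nu=1$, no perturbation is needed. Let $\nu\ge2$. By
\eqref{contact} and Lemma \ref{pert}(b), applied with $u_0=u_1\circ\psi$, we have
$u_2=u_{\zeta^\nu,G}$ after a $\delta$-dilation. Keep $G$ and replace $\zeta^\nu$ by
\[
P_\eps(\zeta)=\zeta(\zeta-\eps)\cdots(\zeta-(\nu-1)\eps),\qquad\eps>0 .
\]
Undoing the dilation, we get half-disks $u^\eps$ on $\Delta_\delta^+$ which
coincide with $u_1\circ\psi$ at the $\nu$ real points $\xi_j=j\eps\delta$,
$0\le j<\nu$. In particular $u^\eps(0)=p_0$. By Lemma \ref{pert}(a),
$u^\eps\to u_2$ uniformly as $\eps\to0$. Assume also $2r<\delta$. Then the
convergence is $\calc^1$ on $\bar\Delta_{2r}^+$ by Lemma \ref{conv}.

By (R2), Lemma \ref{chart} applies to $u^\eps$ for small $\eps$. So the second
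coordinate of $\Phi^{-1}\circ\tilde u^\eps$ is $b^\eps=F^\eps e^{s^\eps}$. Being
uniformly close to $b$, it has winding number $\nu$ on $|\zeta|=r$. Hence $F^\eps$
has exactly $\nu$ zeros in $\Delta_r$, counted with multiplicity. The $\nu$ points
$\xi_j$ are zeros. Consequently they are simple, and there are no others.

Thus $u^\eps(\Delta_r^+)$ intersects $u_1(\Delta_r^+)$ only at the points
$u^\eps(\xi_j)\in W$. There $|b^\eps(\xi)|\asymp|\xi-\xi_j|$, which says that the
edges are transverse. Take $u_1^{prt}=u_1$ and $u_2^{prt}=u^\eps$.

\step{Item (iv).} Let $D^{prt}$ be the map $D$ formed with $u_k^{prt}$. It is
uniformly close to $D$. So all its zeros lie in
$\Delta_{r/2}\times\Delta_{r/2}$, and its degree there is $\nu$. By Lemma
\ref{conv} and (R2), on $\Delta_{r/2}$ each $\tilde u_k^{prt}$ is injective and
the imaginary part of its first coordinate has the sign of $\eta$.

At a zero $(\zeta_1,\zeta_2)$ of $D^{prt}$ the numbers $\im\zeta_1$ and
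$\im\zeta_2$ therefore have the same sign. If they were non-zero, this zero or its
conjugate would give a common point of the half-disks outside $W$. So the zeros of
$D^{prt}$ correspond bijectively to the intersections of the edges. Each has
degree $+1$ by (R1), and hence there are $\nu$ of them. \qed

\section{Meeting Half-Disks}\label{MEET}

This section proves Theorem \ref{meet}.

\subsection{Transverse perturbations}

We first prove (iii). Let $\mathrm v_1=e_1$ and $\mathrm v_2=\lambda e_1$ with
$\lambda<0$. By (R2), near zero the two half-disks lie on opposite sides of
$\{\im z=0\}$ and reach this hyperplane only along their edges. The same is true
of their $\calc^1$-small perturbations. It remains to make the edges transverse.

Apply Lemma \ref{pert} with $u_0=u_2$, $\nu=1$, $P=\zeta$ and $G=te_2$,
$|t|\le1$. We obtain half-disks $u^t$ through $p_0$ with $u^0=u_2$. Near zero the
edge of $u_1$ lies on a graph $x_2=g(x_1)$ in $\rr^2$, where
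$g\in\calc^1(\rr)$, $g(0)=g'(0)=0$ and $|g'|\le1$. Dilations preserve these
properties. For $|\xi|\le1/2$ let $\varphi_t(\xi)$ be the value of $x_2-g(x_1)$ at
$u^t(\xi)$. We need arbitrarily small $t$ for which all zeros of $\varphi_t$ are
non-degenerate.

By Lemma \ref{pert}(a), $u^t(\xi)-u^{t'}(\xi)$ differs from $\xi(t-t')e_2$ by at
most $\frac14|\xi||t-t'|$. Hence
\begin{equation}\label{sep}
|\varphi_t(\xi)-\varphi_{t'}(\xi)|\ge\tfrac12|\xi|\,|t-t'| .
\end{equation}
Since $\varphi_0'(0)=0$, this gives $\varphi_t'(0)\neq0$ for $t\ne0$.

For the other zeros we repeat the proof of Sard's lemma. By Lemma \ref{conv},
$u^t$ is continuous in $t$ in the $\calc^1$-norm on $\bar\Delta^+_{1/2}$. So the
functions $\varphi_t'$ have a common modulus of continuity $\omega$. Fix
$\sigma>0$ and divide $\{\sigma\le|\xi|\le1/2\}$ into $2n$ intervals of length at
most $1/n$. If $\varphi_t$ and $\varphi_{t'}$ have degenerate zeros $\xi$ and
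$\xi'$ in the same interval, then by \eqref{sep}
\[
\tfrac\sigma2|t-t'|\le|\varphi_t(\xi')|\le\omega(1/n)/n .
\]
The set of $t$ for which there is a degenerate zero with $|\xi|\ge\sigma$ thus has
measure at most $4\omega(1/n)/\sigma$ for every $n$, and is a null set. Letting
$\sigma\to0$, we see that almost every $t$ will do. This proves (iii).

\subsection{Counterexamples}

The first two examples concern the half-disks $u_1(\zeta)=(\zeta,0)$ and
$u_2(\zeta)=(-\zeta,-\zeta^3)$ in $(\cc^2,\rr^2)$ with the standard structure.
They are the graphs of $0$ over $\im z\ge0$ and of $z^3$ over $\im z\le0$. They
vanish to order one and are not reparametrizations of each other on the boundary.

\begin{exmp}
Perturb $u_2$ to $(-\zeta,-\zeta^3-\eps\zeta)$ with $\eps\neq0$ real. This
half-disk passes through the origin. It intersects $u_1$ only over the real roots
of $z^3+\eps z$, and does so transversely. There is one such root for $\eps>0$ and
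there are three for $\eps<0$. Both perturbations are as in (iii), so (iv) cannot
hold. This proves (a).
\end{exmp}

\begin{exmp}
Write $z=x+iy$ and let $\Psi_c(z,w)=(z,w+icy^2)$, $c\in\rr$. This diffeomorphism
fixes $\rr^2$ pointwise and $d\Psi_c=\id$ there, so it is a rectification. The
reflected disks of $\Psi_c\circ u_1$ and $\Psi_c\circ u_2$ are the graphs of
$icy|y|$ and of $z^3-icy|y|$. The index is therefore the winding number about zero
of
\[
f_c(z)=z^3-2icy|y| .
\]
For $c=0$ it is $3$. For $0<|z|<1/4$ we have
\begin{align*}
\re\bigl(\bar zf_{-1}(z)\bigr)&=x^4-y^4+2|y|^3>0,\\
\re\bigl(zf_1(z)\bigr)&=(x^2-3y^2)^2-8y^4+2|y|^3>0 .
\end{align*}
So the index is $1$ for $c=-1$, although the half-disks are tangent, and it is
$-1$ for $c=1$. This proves (b) and disproves (i) and (ii).
\end{exmp}

\begin{exmp}
Let $g\in\calc_0^\infty(\rr)$ be real and equal to $e^{-1/x^2}\sin(1/x)$ near
zero. The Cauchy integral of $g$ defines holomorphic functions $K^\pm$ on the
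upper and lower half-planes. They are smooth up to $\rr$, and $K^+-K^-=g$ there by
the Plemelj formula. The smooth surface
\[
W=\{(x,K^-(x)+t):x,t\in\rr\}\subset\cc^2
\]
is totally real, because $(1,(K^-)'(x))$ and $(0,1)$ are independent over $\cc$.
The holomorphic half-disks
\[
u_1(\zeta)=(\zeta,K^+(\zeta)),\qquad u_2(\zeta)=(-\zeta,K^-(-\zeta))
\]
are attached to $W$ along the curves $t=g(x)$ and $t=0$, and they meet at
$p_0=(0,K^-(0))$. These curves have different germs at $p_0$, but their common
points accumulate at $p_0$. Hence the zero of $D$ is not isolated for any
rectification. This proves (c) and completes the proof of Theorem \ref{meet}.
\end{exmp}

\begin{rema}
{\bf a)} In \cite{Iv} the meeting case is derived from Comparison Lemma II. Its
proof treats both reflected disks as holomorphic for one structure, equal to $J$
on a cone containing $C_1$ and to the conjugate of $J$ on the opposite cone. But
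the opposite cone contains $C_2$, which is holomorphic for $J$ itself. Item (iv)
breaks down for a separate reason. A non-real zero of $D$ is now an intersection
of $C_1$ with the mirror image of $C_2$, and the half-disks themselves do not
detect it.

\smallskip\noindent{\bf b)} Suppose that conjugation is $J$-antiholomorphic in
some rectification, as happens when $J$ is integrable and $W$ is real analytic.
Then $\tilde u_2(-\zeta)$, $\zeta\in\Delta^+$, is a half-disk which touches $u_1$.
By Theorem \ref{main}, items (i) and (ii) then hold for meeting half-disks,
provided the index is computed in that rectification.
\end{rema}

\end{document}
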